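# Integral transforms for coherent sheaves on Artin stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zvi, Nadler and Preygel showed that on a proper algebraic space, perfect and coherent complexes are dual to one another like test functions and distributions, and they proved the corresponding kernel theorems. They left open the cases of positive-dimensional stabilizers and of prescribed singular support. We treat both for quasi-smooth stacks with a proper good moduli space, a class that includes character stacks and stacks of semistable sheaves on surfaces. The role of test functions is played by the coherent sheaves with nilpotent singular support, the condition introduced by Arinkin and Gaitsgory for geometric Langlands. We construct analogues of Schwartz's four spaces and prove duality and kernel theorems for them, with arbitrary wave front sets. It follows that the sheaves with nilpotent singular support determine the whole coherent derived category. We also prove that perfect complexes are reflexive on every stack with a proper good moduli space, whatever its singularities.

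**Contents.** 1. Introduction. 2. Preliminaries. 3. Functors out of admissible complexes. 4. Saturated subcategories. 5. Functors out of DCoh and out of distributions. 6. Integral transforms. 7. Appendix: Recollections on factorizations.

## 1. Introduction

### 1.1. Perfect complexes and linear functors

Let $X$ be an algebraic space, proper over a regular ring $R$. The kernel theorems of [BNP] contain the pair of equivalences
$$\operatorname{Fun}(\operatorname{Perf}X,\operatorname{Perf}R)\simeq \operatorname{DCoh}X,\qquad \operatorname{Fun}(\operatorname{DCoh}X,\operatorname{Perf}R)\simeq \operatorname{Perf}X. \tag{1}$$
These statements have since been extended to triangulated functors [Nee]. They have also been axiomatized as the *reflexivity* of a dg category [KS, BGO].

The spaces of geometric representation theory are usually Artin stacks. For these, (1) fails already when $X=B\mathbb G_m$, and [BNP, Remark 3.0.4] records the difficulty of finding a replacement. A second question, raised in [BNP, §5.3], concerns functors out of the categories of sheaves with prescribed singular support. We will see that the two questions are closely linked.

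**Remark 1.1.1** (Standing assumptions). The field $k$ is algebraically closed of characteristic zero, and $R$ is a smooth $k$-algebra. A *stack* is a derived Artin stack $X$, almost of finite type over $k$, with bounded structure sheaf and affine diagonal. Apart from local charts, we assume that it has a good moduli space $\pi\colon X\to M$ with $M$ proper over $R$.

Categories are stable $R$-linear $\infty$-categories, and $\operatorname{Fun}$ denotes exact $R$-linear functors. We write $\operatorname{Hom}$ for the complex of maps and $\operatorname{Ext}^*$ for its cohomology. Gradings are cohomological.

Call $N\in \operatorname{QC}(X)$ *admissible* if $\operatorname{Hom}(F,N)\in\operatorname{Perf}R$ for every perfect $F$. Admissible complexes form the category $\operatorname{Adm}X=\operatorname{Fun}((\operatorname{Perf}X)^{op},\operatorname{Perf}R)$. It contains $\operatorname{DCoh}X$, but its objects can be unbounded in both directions and can involve infinitely many representations of a stabilizer. Nevertheless it has no unexpected functionals. The following is proved in §3.

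**Theorem 1.1.2.** *The functor $F\mapsto\operatorname{Hom}(F,-)$ is an equivalence*
$$(\operatorname{Perf}X)^{op}\xrightarrow{\ \sim\ }\operatorname{Fun}(\operatorname{Adm}X,\operatorname{Perf}R).$$

### 1.2. Functors out of DCoh

The main question of this paper is the following.

*Which sheaves on a stack are the test functions for coherent sheaves?*

Perfect complexes are too few. On $X=[\operatorname{Spec}(k[x]/x^2)/\mathbb G_m]$, with $x$ of weight one, the residue field is not perfect. Yet $\operatorname{Hom}(-,k)$ takes finite-dimensional values on all of $\operatorname{DCoh}X$.

For the rest of the introduction, let $X$ be quasi-smooth. Let $\operatorname{Sing}X=\operatorname{Spec}_X\operatorname{Sym}H^1(\mathbb T_X)$ be its stack of singularities [AG], and put
$$\mathcal S=\pi_*\operatorname{Sym}H^1(\mathbb T_X),$$
with $H^1(\mathbb T_X)$ in degree $2$. The cone $\operatorname{Spec}\mathcal S$ is the good moduli space of $\operatorname{Sing}X$, and its vertex locus is $M_{cl}$. We write $\operatorname{Nilp}\subset\operatorname{Sing}X$ for the preimage of the vertex locus, and $\mathbb P_X$ for the set of closed points of $\operatorname{Proj}\mathcal S$.

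For $c\in\operatorname{DCoh}X$ and $N\in\operatorname{IndCoh}X$, the groups $\operatorname{Ext}^*(c,N)$ sheafify over $M$ to a graded $\mathcal S$-module $\mathcal Ext(c,N)$.

**Definition 1.2.1.** An object $N\in\operatorname{IndCoh}X$ is a *distribution* if $\mathcal Ext(c,N)$ is a coherent $\mathcal S$-module for every $c\in\operatorname{DCoh}X$. Its *wave front set* is
$$\operatorname{WF}(N)=\bigcup_c\operatorname{supp}\mathcal Ext(c,N)\subset\mathbb P_X .$$
We write $\mathcal D'(X)$ for the category of distributions and $\mathcal E'(X)=\operatorname{DCoh}X$. For a subset $\Gamma\subset\mathbb P_X$, a subscript $\Gamma$ imposes the condition $\operatorname{WF}\subset\Gamma$. Finally, $\mathcal D(X)=\mathcal E'_\emptyset(X)$ and $\mathcal E(X)=\mathcal D'_\emptyset(X)$.

Coherent complexes are distributions, and their wave front set is the image of their singular support. In particular
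$$\mathcal D(X)=\operatorname{DCoh}_{\operatorname{Nilp}}X .$$
The notation is Schwartz's. Coherence corresponds to compact support, and nilpotence of the singular support corresponds to smoothness. The main result of §5 justifies it.

**Theorem 1.2.2.** *Let $\Gamma\subset\mathbb P_X$ be any subset, with complement $\Gamma^c$. The pairing $\operatorname{Hom}$ gives equivalences*
$$\mathcal D'_{\Gamma^c}(X)\xrightarrow{\ \sim\ }\operatorname{Fun}(\mathcal E'_\Gamma(X)^{op},\operatorname{Perf}R),\qquad \mathcal E'_\Gamma(X)^{op}\xrightarrow{\ \sim\ }\operatorname{Fun}(\mathcal D'_{\Gamma^c}(X),\operatorname{Perf}R).$$
*In particular $\operatorname{DCoh}X$ and $\operatorname{DCoh}_{\operatorname{Nilp}}X$ are reflexive.*

No continuity or boundedness is assumed of the functors.

**Corollary 1.2.3.** *Let $X$ and $Y$ be quasi-smooth stacks. Every $R$-linear equivalence $\operatorname{DCoh}_{\operatorname{Nilp}}X\simeq\operatorname{DCoh}_{\operatorname{Nilp}}Y$ extends uniquely to an equivalence $\operatorname{DCoh}X\simeq\operatorname{DCoh}Y$. Every $R$-linear equivalence $\operatorname{DCoh}X\simeq\operatorname{DCoh}Y$ arises in this way.*

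**Remark 1.2.4.** Here are some special cases.

1. The functionals on $\operatorname{DCoh}X$ form the category $\mathcal E(X)$, which lies in $\operatorname{IndCoh}_{\operatorname{Nilp}}X$. So finiteness alone forces nilpotent singular support.
2. If $X$ has finite stabilizers, then $\operatorname{Nilp}$ is the zero section and every distribution is coherent (Remark 4.0.4). The two extreme choices of $\Gamma$ give back (1). The others show that $\operatorname{DCoh}_\Lambda X$ is reflexive for every closed cone $\Lambda$ containing the zero section. Its dual consists of the complexes whose singular support meets $\Lambda$ only in the zero section.
3. Let $X$ be the derived stack of $G$-local systems on a closed oriented surface, with $G$ reductive. Take for $R$ a Noether normalization of the character variety. Then $\operatorname{Nilp}$ is the global nilpotent cone of [AG]. So the category on the spectral side of the Betti Langlands correspondence already determines all of $\operatorname{DCoh}X$.

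### 1.3. The kernel theorem

Take $R=k$, and let $X,Y$ be quasi-smooth stacks. Given $\Gamma\subset\mathbb P_X$ and $\Delta\subset\mathbb P_Y$, their *join* $\Gamma*\Delta\subset\mathbb P_{X\times Y}$ consists of the points $[\xi,\eta]$ such that $\xi$ is a vertex or lies over $\Gamma$, and $\eta$ is a vertex or lies over $\Delta$. The following is proved in §6.

**Theorem 1.3.1.** *The $!$-integral transform gives equivalences*

*(i)* $\ \mathcal D'_{(\Gamma*\Delta)^c}(X\times Y)\xrightarrow{\ \sim\ }\operatorname{Fun}\big(\mathcal E'_\Gamma(X),\mathcal D'_{\Delta^c}(Y)\big)$,

*(ii)* $\ \mathcal E'_{(\Gamma*\Delta)^c}(X\times Y)\xrightarrow{\ \sim\ }\operatorname{Fun}\big(\mathcal D'_\Gamma(X),\mathcal E'_{\Delta^c}(Y)\big)$.

**Remark 1.3.2.** For $\Gamma=\Delta=\emptyset$ these read
$$\mathcal D'(X\times Y)\simeq\operatorname{Fun}(\mathcal D(X),\mathcal D'(Y)),\qquad \operatorname{DCoh}(X\times Y)\simeq\operatorname{Fun}(\mathcal E(X),\operatorname{DCoh}Y).$$
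The first has exactly the form of Schwartz's theorem. The second says which functors have coherent kernels. The case $\Gamma=\mathbb P_X$, $\Delta=\emptyset$ of (ii) is the analogue of [BNP, Theorem 1.2.4]. The general case parallels Hörmander's criterion for applying a kernel to a distribution.

### 1.4. Cutting off categories

The proofs have three ingredients.

The first is automatic continuity. A functional with perfect values can depend on only finitely many representations of the stabilizers. This is a categorical form of Specker's theorem on homomorphisms $\mathbb Z^{\mathbb N}\to\mathbb Z$.

The second is a supply of cutoff functions. Locally on $M$, we exhaust $\operatorname{DCoh}X$ by subcategories on which every distribution agrees with a coherent complex. They come from the algebras of finite global dimension of Špenko and Van den Bergh [ŠV1, ŠV2], through Koszul duality. The idea of carrying such "windows" over to quasi-smooth stacks comes from Halpern-Leistner [HL] and Toda [Tod].

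The windows depend on a local presentation and need not glue. The third ingredient removes the need to glue them. By the theorem of [BNP] for $M$, the values of a functional are coherent sheaves on $M$, so they can be tested at one closed point at a time.

The category $\mathcal E(X)$ is the analogue of the admissible ind-coherent sheaves of Hansen and Mann [HM] on stacks of Langlands parameters. The relation between disjoint supports and finiteness of Ext goes back to Avramov and Buchweitz [AB]. The analytic model for Theorem 1.2.2 is [DB].

**Remark 1.4.1** (What is not proved). We say nothing about stacks without good moduli spaces. For stacks that are not quasi-smooth we prove only Theorem 1.1.2, and we do not know whether $\operatorname{DCoh}X$ is reflexive. Theorem 1.2.2 covers only the singular support conditions pulled back from $\operatorname{Spec}\mathcal S$. This is no restriction when the stabilizers are finite.

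## 2. Preliminaries

**2.0.1. Charts.** There is an étale surjection $U\to M$, with $U$ affine, such that $X_U=[Z/G]$ with $Z$ affine and $G$ connected reductive. If $X$ is quasi-smooth, we may take $Z$ to be the derived zero locus of an invariant section $s$ of an equivariant vector bundle $E$ on a smooth affine $G$-scheme $T$.

Indeed, the slice theorem of [AHR], in the derived form of [AHPS], presents $X$ étale locally over $M$ as $[Z/H]$, where $H$ is the stabilizer of a closed point $z$. In the quasi-smooth case, embed $Z$ in a representation of $H$ and lift the conormal space at $z$ equivariantly to a space of equations. These cut out $Z$ over a saturated affine neighbourhood of $z$. Now take finitely many such charts, induce them to a common $GL_n$, and form the disjoint union.

We call $j\colon X_U\to X$ a *chart*. An affine scheme étale over $U$ again gives a chart, because étale algebras lift along surjections. The map $j$ is affine, so $j^*$ takes a set of compact generators to a set of compact generators.

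We use the following known results.

**(G1)** For a $\operatorname{QC}(M)$-linear category, compact generation and compactness of objects are étale local on $M$ [Lu1, Theorem 6.1], [Lu2, Theorem 1.5.10]. In particular $\operatorname{QC}(X)=\operatorname{Ind}\operatorname{Perf}X$.

**(G2)** We have $\operatorname{IndCoh}X=\operatorname{Ind}\operatorname{DCoh}X$, and this category is self-dual through Serre duality $\mathbb D$. Moreover $\operatorname{IndCoh}(X\times Y)=\operatorname{IndCoh}X\otimes\operatorname{IndCoh}Y$ [DG].

**(G3)** If $F\in\operatorname{QC}(M)$ and $R\Gamma(P\otimes F)\in\operatorname{Perf}R$ for all perfect $P$, then $F\in\operatorname{DCoh}M$. Also, $\operatorname{Perf}M$ has a single generator [BNP, Theorem 3.0.2, Lemma 3.0.8 and §7].

Let $\theta$ be a linear functor from a $\operatorname{Perf}M$-module to $R$-modules. Define $\tilde\theta(N)\in\operatorname{QC}(M)$ by $R\Gamma(P\otimes\tilde\theta(N))=\theta(P\otimes N)$. For $\theta=\operatorname{Hom}(c,-)$ we write $\mathcal Hom(c,N)$. By (G3), if $\theta$ has perfect values then $\tilde\theta$ has values in $\operatorname{DCoh}M$.

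**2.0.2. Finite objects.** Call an object $N$ of $\operatorname{QC}(X_U)$ or $\operatorname{IndCoh}X_U$ *finite* if $\operatorname{Ext}^*(c,N)$ is finite-dimensional over $k$ for every compact $c$. Since $R$ is regular, $\operatorname{Hom}(c,j_*N)$ is then perfect over $R$ for every compact $c$ on $X$.

For a closed point $u\in U$, let $\kappa_u\in\operatorname{Perf}U$ be the Koszul complex on generators of its maximal ideal. The map $U\to M$ identifies the formal completions at $u$ and at its image. So if $t$ is compact and supported over finitely many closed points of $U$, then $j_*t$ is compact and
$$\operatorname{Hom}(j_*t,N)=\operatorname{Hom}(t,j^*N).\tag{2}$$
Likewise $j_*\kappa_u$ is perfect on $M$, and $N\otimes j_*\kappa_u=j_*(j^*N\otimes\kappa_u)$.

**2.0.3. Nakayama's lemma.** We write $x/g$ for the cone of an operator $g$ on $x$, and $x/(g_1,\dots,g_l)$ for the iterated cone. The long exact sequence of a cone gives the following.

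**(N1)** If $F\in\operatorname{QC}(U)$ has coherent cohomology sheaves and $F\otimes\kappa_u=0$ for all $u$, then $F=0$.

**(N2)** If $F$ is bounded below, the $g_i$ have positive degrees, and $F/(g_1,\dots,g_l)=0$, then $F=0$.

**(N3)** Suppose $\operatorname{Ext}^*(x,N)$ is finitely generated over a Noetherian graded ring of central operators. Replacing $x$ by $x/g$, or $N$ by $N/g$, intersects its support with $\{g=0\}$.

**Lemma 2.0.4** (Automatic continuity). *Let $\mathcal C_1\subset\mathcal C_2\subset\cdots$ exhaust the compact objects on a chart. Let $\psi$ be an additive functor from finite objects to $\operatorname{Perf}R$, or to $\operatorname{DCoh}Y$ for a stack $Y$. Then there is an $n$ such that $\psi$ kills every finite object of $\mathcal C_n^\perp$.*

*Proof.* Otherwise, choose finite objects $N_n\in\mathcal C_n^\perp$ with $\psi(N_n)\neq0$. A compact object maps nontrivially to only finitely many $N_n$, so $N=\bigoplus N_n$ is finite. Consider the projections of $N$ onto its first $m$ summands. Their images form a strictly increasing chain of subobjects of $H^*\psi(N)$. This is impossible, since $H^*\psi(N)$ is Noetherian. ∎

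## 3. Functors out of admissible complexes

**3.0.1.** In this section $X$ has arbitrary singularities, and we prove Theorem 1.1.2. Since $\operatorname{Perf}X\subset\operatorname{Adm}X$, full faithfulness is the Yoneda lemma.

Fix a functional $\varphi$ on $\operatorname{Adm}X$. Its restriction to $\operatorname{Perf}X$ has the form $R\Gamma(K\otimes-)$ with $K$ admissible. Left Kan extension gives a natural map
$$\alpha_N\colon R\Gamma(K\otimes N)\to\varphi(N),\qquad N\in\operatorname{Adm}X .$$
We must show that $K$ is perfect and that $\alpha$ is an isomorphism.

For $N\in\operatorname{QC}(X_U)$ and a finite-dimensional representation $V$ of $G$, put $N_V=\pi_*(V\otimes N)\in\operatorname{QC}(U)$. These functors are $t$-exact and jointly conservative. By (G3), they take restrictions of admissible objects to $\operatorname{DCoh}U$.

By Lemma 2.0.4 we may fix $V$ such that $\psi=\varphi\circ j_*$ kills every finite $N$ with $N_V=0$. Call an object *null* if $N_V=0$. Put $\lambda(N)=R\Gamma(j^*K\otimes N)$, so that $\alpha$ gives a map $\lambda\to\psi$. Let $\mathcal A_u$ be the category of finite objects supported over the closed point $u$. It is closed under truncation.

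**Lemma 3.0.2.** *The map $\lambda\to\psi$ is an isomorphism on $\mathcal A_u$. Moreover $\lambda$ kills every null object supported over $u$, finite or not.*

*Proof.* *Boundedness of $\psi$.* The simple sheaves supported over $u$ are the irreducible representations of the stabilizer of the unique closed point over $u$. Only finitely many of them are not null.

Let $N\in\mathcal A_u$ be a sheaf that is not null, and let $N'$ be the image of $V^\vee\otimes\mathcal O\otimes_kN_V\to N$. Then $N/N'$ is null. The sheaf $N'$ is coherent and nonzero, so it has a simple quotient, and this quotient is not null. By induction on $\dim N_V$, the sheaf $N$ has a finite filtration whose subquotients are null or simple. Hence there is a $b=b(u)$ such that $\psi(N)$ lies in degrees $[-b,b]$ for every sheaf $N\in\mathcal A_u$.

An arbitrary object of $\mathcal A_u$ has only finitely many cohomology sheaves that are not null. It is therefore a finite extension of null objects and shifted simple sheaves, and $\psi$ changes degrees by at most $b$.

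*Boundedness of $\lambda$.* The map $\lambda\to\psi$ is an isomorphism on perfect objects supported over $u$. Hence $(j^*K)_{V'}\otimes\kappa_u=\psi(V'\otimes\kappa_u\otimes\mathcal O)$ lies in degrees $\le b$ for every $V'$. By Nakayama's lemma, the localization of $j^*K$ at $u$ lies in degrees $\le b$. So $\lambda$ raises degrees by at most $b$ on objects supported over $u$.

*Comparison.* Let $N$ be coherent, supported over $u$, and in degrees $\le0$. Choose a map $V'\otimes\mathcal O\to N$ that is surjective on $H^0$. It factors through the Koszul complex on high powers of the equations of $u$. By iterating, we obtain perfect objects $F$ supported over $u$, and maps $F\to N$ whose cones lie in arbitrarily low degrees. The two bounds now give $\lambda(N)\simeq\psi(N)$.

In particular $\lambda$ kills coherent null sheaves supported over $u$. By passing to colimits, it kills all bounded below null objects supported over $u$. By the bound on $\lambda$, it kills the unbounded ones too. Null objects and simple sheaves generate $\mathcal A_u$, so the lemma follows. ∎

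*Completing the proof of Theorem 1.1.2.* Let $A=\operatorname{End}(V\otimes\mathcal O)$, a connective algebra that is coherent over $U$. The $A$-module $(j^*K)_{V^\vee}$ is coherent, so
$$K'=(j^*K)_{V^\vee}\otimes_A(V\otimes\mathcal O)$$
is almost perfect. Let $C$ be the cone of $K'\to j^*K$. Then $C_{V^\vee}=0$.

Any $N$ supported over $u$ sits in a triangle $N_1\to N\to N_2$ of objects supported over $u$, where $N_1$ is generated under colimits by shifts of $V^\vee\otimes\mathcal O$, and $N_2$ is null. We have $R\Gamma(C\otimes N_1)=0$ and $R\Gamma(K'\otimes N_2)=0$. Also $\lambda(N_2)=0$ by Lemma 3.0.2. Hence $R\Gamma(C\otimes N)=0$.

Taking $N=V'\otimes\kappa_u\otimes\mathcal O$ and applying (N1) gives $C_{V'}=0$ for all $V'$. So $j^*K=K'$ is almost perfect.

By Lemma 3.0.2, the derived fibre of $j^*K$ at a closed point has finitely many nonzero isotypic components, each of finite total dimension. An almost perfect complex with bounded fibres at all closed points is perfect. So $K$ is perfect.

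Finally, $\theta=\operatorname{cone}(\alpha)$ now has perfect values, so $\tilde\theta(N)$ is coherent. For admissible $N$ we have $j^*N\otimes\kappa_u\in\mathcal A_u$, and Lemma 3.0.2 gives $j^*\tilde\theta(N)\otimes\kappa_u=0$. By (N1), $\theta=0$. ∎

## 4. Saturated subcategories

**4.0.1.** In this section we work on a quasi-smooth chart $X_U=[Z/G]$, with its embedding $i\colon X_U\to[T/G]$. Put
$$B=\operatorname{Sym}_{\mathcal O(T)}E,\qquad S=B^G,$$
with $E$ in degree $2$. The section $s$ is an element $W\in S^2$. Fix homogeneous elements $f_1,\dots,f_r$ of positive degree that generate $S$ over $S^0$. We abbreviate $x/(f_1,\dots,f_r)$ to $x/f$.

Koszul duality (7.0.2) identifies $\operatorname{IndCoh}X_U$ with the category of equivariant graded factorizations of $W$ over $B$. The ring $S$ acts centrally on this category. On $\operatorname{Ext}^*(c,N)$, with $c$ coherent, it acts through its quotient $\mathcal S(U)$. This module is finitely generated if $N$ is also coherent.

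For a representation $V$, let $\mathcal C(V)\subset\operatorname{DCoh}X_U$ be the thick subcategory generated by the factorizations whose underlying module is a summand of a finite sum of shifts of $V\otimes B$. Every coherent complex lies in some $\mathcal C(V)$.

Call a thick subcategory $\mathcal C$ *saturated* if the following holds. Every object of $\operatorname{Ind}\mathcal C$ or of $\operatorname{Ind}(\mathcal C^{op})$ whose values on objects of $\mathcal C$ have finitely generated cohomology over $S$ is compact.

**Theorem 4.0.2.** *Every $\mathcal C(V_0)$ is contained in a saturated subcategory $\mathcal C(V)$.*

*Proof.* By Lemma 7.0.3, there is a $V$ containing all the constituents of $V_0$ such that $A=\operatorname{End}^G_B(V\otimes B)$ has finite global dimension. The algebra $A$ is finite over $S$. Its degree zero part $A^0$ also has finite global dimension, as one sees by taking degree zero parts of graded projective resolutions.

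On factorizations of $W$ over $A$ with projective underlying module, define $L(N_0)=N_0\otimes_A(V\otimes B)$. The functor $L$ has the exact right adjoint $\operatorname{Hom}^G_B(V\otimes B,-)$, and the unit is an isomorphism. By 7.0.1, $L$ identifies factorizations over $A$ with $\operatorname{Ind}\mathcal C(V)$.

The duality $\operatorname{Hom}_B(-,B)$ identifies $\mathcal C(V)^{op}$ with the category $\mathcal C(V^\vee)$ for the section $-s$, and it replaces $A$ by $A^{op}$. So it suffices to treat $\operatorname{Ind}\mathcal C(V)$. Let $N=L(N_0)$ be such that $\operatorname{Ext}^*(c,N)$ is finitely generated for all $c\in\mathcal C(V)$. We show that $N$ is coherent.

*The object $N$ is a distribution.* Let $Q$ be a finitely generated left $A$-factorization of $-W$. Replacing $Q$ by a finitely generated projective model gives $N_0\otimes_AQ\simeq\operatorname{Hom}(L(Q^\vee),N)$. So this complex has finitely generated cohomology. For a finitely generated projective $B$-factorization $c$ we have
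$$\operatorname{Hom}(c,N)=N_0\otimes_A\operatorname{Hom}^G_B(c,V\otimes B),$$
which is of this form.

*The object $i_*N$ is perfect.* Take $Q=A^0$ with zero differential. Elements of $S$ of positive degree act by zero on $N_0\otimes_AA^0$. So this complex has bounded, finitely generated cohomology, and it is perfect over $A^0$. By 7.0.2,
$$i_*N=(N_0\otimes_AA^0)\otimes_{A^0}(V\otimes\mathcal O(T)),$$
which is therefore perfect.

The functor $i_*$ is $t$-exact, and on hearts it is restriction of scalars. So $N$ has finitely many nonzero cohomology sheaves, all coherent. For $m\gg0$, the truncation $\tau^{\ge-m}N$ is coherent, and $C=\tau^{<-m}N$ is a distribution with $i_*C=0$.

*Vanishing of $C$.* Enlarge $V$, keeping finite global dimension, so that $\tau^{\ge-m}N\in\mathcal C(V)$. Then $C=L(C_0)$, and
$$C_0\otimes_AA^0=\operatorname{Hom}(V\otimes\mathcal O(T),i_*C)=0.$$
Let $Q$ be a finitely generated left factorization.

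First suppose that $Q$ is killed by all the $f_i$. Then it is nonzero in only finitely many degrees. The subfactorizations $Q^{\ge d}$ filter it with quotients that are $A^0$-modules, and these have finite projective resolutions over $A^0$. Hence $C_0\otimes_AQ=0$.

In general, the Koszul complex of $f_1,\dots,f_r$ on $Q$ is a finite complex of factorizations whose homology is killed by the $f_i$. So $(C_0\otimes_AQ)/f=0$. As in the first step, $C_0\otimes_AQ$ has finitely generated cohomology, so it is bounded below. By (N2) it vanishes.

This holds for all $Q$, so $C_0=0$. Thus $N=\tau^{\ge-m}N$ is coherent. ∎

Fix an exhaustion $\mathcal C_1\subset\mathcal C_2\subset\cdots$ by saturated subcategories of this form. Let $p_n\colon\operatorname{IndCoh}X_U\to\operatorname{Ind}\mathcal C_n$ be right adjoint to the inclusion. It preserves colimits, and by saturation it takes distributions into $\mathcal C_n$.

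Write $(-)^\vee=\operatorname{Hom}_R(-,R)$. For a coherent $t$, on $X$ or on a chart, define the ind-coherent sheaf $\mathbb St$ by
$$\operatorname{Hom}(N,\mathbb St)=\operatorname{Hom}(t,N)^\vee\quad\text{for all }N .$$
Suppose $t$ is coherent on the chart and $\operatorname{Ext}^*(t,t)$ is finite-dimensional. Then $t$ is killed by an ideal of finite codimension in $S$. So $t$ and $\mathbb St$ are finite, $j_*t\in\mathcal D(X)$, and $j_*\mathbb St=\mathbb Sj_*t$ by (2).

**Corollary 4.0.3.**

*(i) The subcategories $\mathcal C_n$ and ${}^\perp\mathcal C_n$ of $\operatorname{DCoh}X_U$ together generate it.*

*(ii) Let $N$ be a distribution with $\operatorname{Hom}(t,N)=0$ for all finite $t\in{}^\perp\mathcal C_n$. Then $N\in\mathcal C_n$.*

*(iii) If $N$ is finite, then so is $p_nN$, and $p_nN\simeq p_n\mathbb St$ for some finite $t\in\mathcal C_n$.*

*Proof.* (i) By saturation, $\operatorname{Hom}(c,-)$ is corepresentable on $\mathcal C_n$ for each coherent $c$. So the inclusion of $\mathcal C_n$ has a left adjoint.

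(ii) For $x\in{}^\perp\mathcal C_n$, the objects $(x\otimes\kappa_u)/f$ are finite and lie in ${}^\perp\mathcal C_n$. By (N3), the support of the graded module $\operatorname{Ext}^*(x,N)$ misses the vertex locus. So this module is zero. The cone of $p_nN\to N$ is thus right orthogonal to both $\mathcal C_n$ and ${}^\perp\mathcal C_n$, and it vanishes by (i).

(iii) The object $p_nN$ is coherent, and $\operatorname{Ext}^*(p_nN,p_nN)=\operatorname{Ext}^*(p_nN,N)$ is finite-dimensional. By saturation, $\operatorname{Hom}(-,N)^\vee$ is corepresented on $\mathcal C_n$ by some $t$, and $\operatorname{Ext}^*(t,t)$ is finite-dimensional. Then $N$ and $\mathbb St$ define the same functor on $\mathcal C_n$. ∎

**Remark 4.0.4.** If the stabilizers are finite, some $V\otimes B$ is a projective generator of the equivariant $B$-modules. Then $\mathcal C(V)=\operatorname{DCoh}X_U$, so every distribution is coherent.

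## 5. Functors out of DCoh and out of distributions

**5.0.1.** From now on $X$ is quasi-smooth. We drop $X$ from the notation for $\mathcal D,\mathcal E,\mathcal D'$. Membership in each of these can be checked on a chart.

By (G3), $\mathcal E$ consists of the $N$ with $\operatorname{Hom}(c,N)\in\operatorname{Perf}R$ for all coherent $c$. A coherent complex lies in $\mathcal D$ exactly when the $f_i$ act nilpotently on it. Hence $\operatorname{Hom}(t,N)$ is perfect for $t\in\mathcal D$ and $N\in\mathcal D'$, and $\mathbb St\in\mathcal E$.

We will deduce Theorem 1.2.2 from a statement that does not mention supports.

**Theorem 5.0.2.** *Let $\mathcal T$ and $\mathcal N$ be thick $\operatorname{Perf}M$-submodules with $\mathcal D\subset\mathcal T\subset\operatorname{DCoh}X$ and $\mathcal E\subset\mathcal N\subset\mathcal D'$. Then $\operatorname{Hom}$ gives equivalences*

*(i)* $\{N\in\mathcal D':\operatorname{Hom}(\mathcal T,N)\subset\operatorname{Perf}R\}\xrightarrow{\sim}\operatorname{Fun}(\mathcal T^{op},\operatorname{Perf}R)$,

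*(ii)* $\{c\in\operatorname{DCoh}X:\operatorname{Hom}(c,\mathcal N)\subset\operatorname{Perf}R\}^{op}\xrightarrow{\sim}\operatorname{Fun}(\mathcal N,\operatorname{Perf}R)$.

### 5.1. Functors out of coherent sheaves

We recall the formalism of torsion and complete objects [DwG; AG, §3]. On a chart, $\operatorname{IndCoh}_{\operatorname{Nilp}}$ consists of the $N$ with $N[f_i^{-1}]=0$ for all $i$. It is compactly generated by the objects $c/f$. Its inclusion has a colimit-preserving right adjoint $\Psi$, the iterated fibre of the maps $N\to N[f_i^{-1}]$.

An object $N$ is *complete* if it is right orthogonal to $\ker\Psi$. Equivalently, $N=\lim_mN/f_i^m$ for each $i$. The functor $\Psi$ is an equivalence from complete objects onto $\operatorname{IndCoh}_{\operatorname{Nilp}}$.

The formation of $\Psi$ commutes with étale base change, so $\Psi$ is defined on $X$. By (G1), $\operatorname{IndCoh}_{\operatorname{Nilp}}X=\operatorname{Ind}\mathcal D$. This category contains $\mathcal E$, since inverting $f_i$ kills a bounded complex.

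**Lemma 5.1.1.** *On a chart, the following conditions on $N$ are equivalent.*

*(a) $N$ is a distribution.*

*(b) $\operatorname{Hom}(c,N)$ is bounded below for all coherent $c$, and $\operatorname{Ext}^*(t,N)$ is finitely generated over $S^0$ for all $t\in\mathcal D(X_U)$.*

*(c) $N$ is complete, and $\operatorname{Ext}^*(t,N)$ is finitely generated over $S^0$ for all $t\in\mathcal D(X_U)$.*

*Proof.* Clearly (a) implies (b). Condition (b) implies (c) because the $f_i$ have positive degrees.

Assume (c), and put $N_i=N/(f_1,\dots,f_i)$. Each $N_i$ is complete. Moving the cones to the first argument of $\operatorname{Hom}$ shows that $N_r$ is a distribution.

Suppose $N_i$ is a distribution, and fix a coherent $c$. The object $N_{i-1}/f_i^m$ is an extension of the objects $N_i[-l\deg f_i]$ for $0\le l<m$. Passing to the limit, $H=\operatorname{Ext}^*(c,N_{i-1})$ is bounded below. Also $H/f_iH$ embeds in $\operatorname{Ext}^*(c,N_i)$. So $H$ is finitely generated by the graded Nakayama lemma. Descending induction on $i$ gives (a). ∎

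*Proof of Theorem 5.0.2(i).* Take first $\mathcal T=\mathcal D$. By (G3), the right-hand side consists of the $N\in\operatorname{IndCoh}_{\operatorname{Nilp}}X$ with $\mathcal Hom(t,N)\in\operatorname{DCoh}M$ for all $t\in\mathcal D$. The functor in question is $\Psi$. Both sides satisfy étale descent on $M$, and $\Psi$ is an equivalence on charts by Lemma 5.1.1. So
$$\mathcal D'\simeq\operatorname{Fun}(\mathcal D^{op},\operatorname{Perf}R).\tag{3}$$
Descent also shows that distributions are right orthogonal to $\ker\Psi$.

Now let $\mathcal T$ be arbitrary. Restricting $N$ to $\mathcal T$ replaces it by its projection to $\operatorname{Ind}\mathcal T$. This changes $N$ by an object of $\ker\Psi$, so restriction is fully faithful on distributions.

Let $\varphi\in\operatorname{Ind}\mathcal T$ have perfect values on $\mathcal T$. By (3), there is a distribution $N$ and a map $\varphi\to N$ whose cone $C$ satisfies $\Psi C=0$. For $c\in\mathcal T$, the complex $\mathcal Hom(c,\varphi)$ is coherent by (G3), so $\mathcal Hom(c,C)$ is bounded below. On a chart we have $\operatorname{Hom}(j^*c/f,j^*C)=0$. By (N2), $\mathcal Hom(c,C)=0$. So $N$ represents $\varphi$. ∎

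### 5.2. Functors out of distributions

*Proof of Theorem 5.0.2(ii).* For $t\in\mathcal D$ we have $\operatorname{Hom}(t,-)=\operatorname{Hom}(-,\mathbb St)^\vee$ on $\mathcal N$, and $\mathbb St\in\mathcal N$. So for any functional $\varphi$ on $\mathcal N$, the Yoneda lemma gives
$$\operatorname{Nat}(\varphi,\operatorname{Hom}(t,-))=\varphi(\mathbb St)^\vee.\tag{4}$$

*Full faithfulness.* Let $c,c'$ be coherent, and write $\Psi c'=\operatorname{colim}t_a$ with $t_a\in\mathcal D$. Then $\operatorname{Hom}(c',-)=\lim\operatorname{Hom}(t_a,-)$ on distributions. By (4),
$$\operatorname{Nat}(\operatorname{Hom}(c,-),\operatorname{Hom}(c',-))=\lim\operatorname{Hom}(c,\mathbb St_a)^\vee=\lim\operatorname{Hom}(t_a,c)=\operatorname{Hom}(c',c).$$

*The candidate.* Let $\varphi$ be given. By (3), there is a distribution $c$ such that $\operatorname{Hom}(t,c)$ equals the complex (4), naturally in $t\in\mathcal D$. Evaluation gives maps $\varphi(N)\otimes\operatorname{Hom}(t,c)\to\operatorname{Hom}(t,N)$. By (3) again, these amount to a natural map
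$$\alpha_N\colon\varphi(N)\to\operatorname{Hom}(c,N).$$
For $N=\mathbb St$ this is the biduality map of $\varphi(\mathbb St)$, so it is an isomorphism.

*The candidate is coherent.* By Lemma 2.0.4, there is an $n$ such that $\varphi\circ j_*$ kills the finite objects of $\mathcal C_n^\perp$. If $t\in{}^\perp\mathcal C_n$ is finite, then $\mathbb St$ is such an object. By (2),
$$\operatorname{Hom}(t,j^*c)=\operatorname{Hom}(j_*t,c)=\varphi(j_*\mathbb St)^\vee=0.$$
Corollary 4.0.3(ii) gives $j^*c\in\mathcal C_n$.

*The map $\alpha$ is an isomorphism on $j_*N$ for finite $N$.* Both $\varphi(j_*-)$ and $\operatorname{Hom}(c,j_*-)$ kill the finite objects of $\mathcal C_n^\perp$. So both invert the arrows
$$N\leftarrow p_nN\simeq p_n\mathbb St\to\mathbb St$$
provided by Corollary 4.0.3(iii). We already know that $\alpha$ is an isomorphism on $j_*\mathbb St=\mathbb Sj_*t$.

*The map $\alpha$ is an isomorphism.* Let $\theta=\operatorname{cone}(\alpha)$ and $N\in\mathcal N$. The complex $\tilde\varphi(N)$ is coherent by (G3), and $N$ is a distribution. So $\tilde\theta(N)$ is bounded below, with coherent cohomology sheaves.

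Put $N_u=j^*N\otimes\kappa_u$. Then $j_*N_u\in\mathcal N$, and $\theta(j_*N_u)=j^*\tilde\theta(N)\otimes\kappa_u$ is bounded below. The object $N_u/f$ is finite, so the previous step gives $\theta(j_*(N_u/f))=0$. By (N2), $\theta(j_*N_u)=0$. By (N1), $\tilde\theta(N)=0$. ∎

### 5.3. Identifying the wave front sets

Let $\sigma\in\mathbb P_X$. Lift it to a chart, and let $g_1,\dots,g_l\in S$ be homogeneous generators of its ideal. For coherent $c$ put
$$c_\sigma=j_*\big(j^*c/(g_1,\dots,g_l)\big).$$
The object in parentheses is supported over a single closed point of $U$. So $c_\sigma$ is coherent, and $\operatorname{WF}(c_\sigma)\subset\{\sigma\}$.

**Lemma 5.3.1.** *Let $c$ be coherent and let $N$ be a distribution.*

*(i) If $\operatorname{WF}(c)\cap\operatorname{WF}(N)=\emptyset$, then $\operatorname{Hom}(c,N)\in\operatorname{Perf}R$.*

*(ii) If $\sigma\in\operatorname{supp}\mathcal Ext(c,N)$, then $\operatorname{Hom}(c_\sigma,N)$ is unbounded.*

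*(iii) If $\sigma\in\operatorname{WF}(c)$, then $\operatorname{Hom}(c,c_\sigma)$ is unbounded.*

*Proof.* The sheaves $\mathcal Ext(c',c)$ and $\mathcal Ext(c,N)$ are modules over $\mathcal Ext(c,c)$. Hence $\operatorname{WF}(c)=\operatorname{supp}\mathcal Ext(c,c)$, and $\operatorname{supp}\mathcal Ext(c,N)\subset\operatorname{WF}(c)\cap\operatorname{WF}(N)$. A coherent graded $\mathcal S$-module is bounded exactly when its support in $\operatorname{Proj}\mathcal S$ is empty. This gives (i). Together with (2) and (N3), it also gives (ii) and (iii). ∎

*Completing the proof of Theorem 1.2.2.* By Lemma 5.3.1(i) and (ii), a distribution has perfect values on $\mathcal E'_\Gamma$ exactly when it lies in $\mathcal D'_{\Gamma^c}$. By (i) and (iii), a coherent complex has perfect values on $\mathcal D'_{\Gamma^c}$ exactly when it lies in $\mathcal E'_\Gamma$. Now apply Theorem 5.0.2. ∎

*Proof of Corollary 1.2.3.* The subcategory $\mathcal D=\operatorname{DCoh}X\cap\mathcal E$ consists of the $t$ such that $\operatorname{Hom}(c,t)$ is perfect for all coherent $c$. So it is preserved by equivalences of $\operatorname{DCoh}$.

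In the other direction, $\mathcal D$ determines $\mathcal D'$ by (3). Say that a sequence $N_m\in\mathcal D'$ *tends to zero* if, for each $t\in\mathcal D$, we have $\operatorname{Hom}(t,N_m)=0$ for $m\gg0$. It suffices to prove the following claim: a distribution $c$ is coherent if and only if $\operatorname{Hom}(c,N_m)=0$ for $m\gg0$, for every sequence tending to zero.

Suppose $c$ is coherent. Choose $t\in\mathcal D$ such that $j^*c/f$ lies in the thick subcategory generated by $j^*t$. Let $P$ generate $\operatorname{Perf}M$. If $\operatorname{Hom}(P\otimes t,N_m)=0$, then $\mathcal Hom(t,N_m)=0$. By (N2), $\mathcal Hom(c,N_m)=0$.

Suppose $c$ is not coherent. Corollary 4.0.3(ii) gives finite objects $t_m\in{}^\perp\mathcal C_m$ with $\operatorname{Hom}(t_m,j^*c)\ne0$. The sequence $N_m=j_*\mathbb St_m$ tends to zero, but $\operatorname{Hom}(c,N_m)\neq0$ for all $m$. ∎

## 6. Integral transforms

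**6.0.1.** In this section $R=k$, and $X,Y$ are quasi-smooth. By (G2), ind-coherent sheaves carry a symmetric pairing $\langle-,-\rangle$ that preserves colimits in each variable. For coherent $a$ it is $\langle a,b\rangle=\operatorname{Hom}(\mathbb Da,b)$. The $!$-integral transform with kernel $K$ and its transpose are characterized by
$$\langle\Phi_Ka,b\rangle=\langle a,\Phi^t_Kb\rangle=\langle K,a\boxtimes b\rangle=:\beta_K(a,b).$$
Serre duality preserves singular support [AG, §4.7]. So Theorem 1.2.2 says that $\langle-,-\rangle$ makes each of $\mathcal E'_\Gamma$ and $\mathcal D'_{\Gamma^c}$ the category of functionals on the other.

We use product charts on $X\times Y$. Its cone $\operatorname{Spec}\mathcal S$ is the product of the two cones. The Künneth formula gives
$$\mathcal Ext(x\boxtimes y,a\boxtimes b)=\mathcal Ext(x,a)\boxtimes\mathcal Ext(y,b).$$
So an external product of distributions is a distribution, and $\operatorname{WF}(a\boxtimes b)\subset\operatorname{WF}(a)*\operatorname{WF}(b)$. Also $\Psi(a\boxtimes b)=\Psi a\boxtimes\Psi b$, so $\mathcal D(X\times Y)=\mathcal D(X)\otimes\mathcal D(Y)$.

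*Proof of Theorem 1.3.1.* In case (i), put $(\mathcal A,\mathcal B)=(\mathcal E'_\Gamma(X),\mathcal E'_\Delta(Y))$. In case (ii), put $(\mathcal A,\mathcal B)=(\mathcal D'_\Gamma(X),\mathcal D'_\Delta(Y))$. By Theorem 1.2.2, the functor category in question is the category of bi-exact functors $\beta\colon\mathcal A\times\mathcal B\to\operatorname{Perf}k$.

*Existence of the kernel.* By Theorem 1.2.2 and (3), restricting functionals from $\mathcal A$ to $\mathcal D(X)$ is fully faithful, and likewise for $\mathcal B$. Apply this in each variable in turn. It shows that restriction of $\beta$ to $\mathcal D(X)\otimes\mathcal D(Y)$ is fully faithful. By (3) for $X\times Y$, this restriction is $\beta_K$ for a unique distribution $K$.

*In case (ii), the kernel is coherent.* Let $\mathcal C_n$ and $\mathcal C'_n$ be the exhaustions on charts of $X$ and $Y$. Regard $\beta$ as a functor $\mathcal A\to\operatorname{DCoh}Y$, and apply Lemma 2.0.4 to the exhaustion $\mathbb D\mathcal C_n$. For $n\gg0$ we obtain $\beta(j_*\mathbb Dt,-)=0$ for all finite $t\in{}^\perp\mathcal C_n$.

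By (2), $\operatorname{Hom}(t\boxtimes t',j^*K)=0$ for all such $t$ and all finite coherent $t'$. The argument of Corollary 4.0.3(ii) then gives $\operatorname{Hom}(x\boxtimes y,j^*K)=0$ for all $x\in{}^\perp\mathcal C_n$ and all coherent $y$. After enlarging $n$, the same holds with $X$ and $Y$ exchanged.

By Corollary 4.0.3(i), $j^*K\in\operatorname{Ind}(\mathcal C_n\otimes\mathcal C_n')$. Now $\mathcal C(V)\boxtimes\mathcal C(V')\subset\mathcal C(V\otimes V')$, which lies in a saturated subcategory by Theorem 4.0.2. So the distribution $K$ is coherent.

*The kernel represents $\beta$.* Let $a\in\mathcal A$. For coherent $y$, the complex $\mathcal Hom(y,\Phi_Ka)$ is bounded below. In case (i), it is the pushforward of $\mathcal Hom(\mathbb Da\boxtimes y,K)$. In case (ii), $K$ lies in the thick subcategory generated by coherent objects $x'\boxtimes y'$, and $\Phi_{x'\boxtimes y'}a=\operatorname{Hom}(\mathbb Dx',a)\otimes y'$. By Lemma 5.1.1 and (G3), $\Phi_Ka$ is therefore a distribution as soon as it has perfect values on $\mathcal D(Y)$. The same holds for $\Phi^t_K$.

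Take first $b\in\mathcal D(Y)$. Then $\Phi^t_Kb$ is a distribution. On $\mathcal D(X)$ it agrees with the distribution representing $\beta(-,b)$, so the two coincide by (3). Thus $\beta\simeq\beta_K$ on $\mathcal A\times\mathcal D(Y)$.

It follows that $\Phi_Ka$ is a distribution for each $a\in\mathcal A$. By (3) again, it is the one representing $\beta(a,-)$. So $\beta\simeq\beta_K$ on $\mathcal A\times\mathcal B$.

*Identifying the kernels.* Let $K$ be a distribution, coherent in case (ii). It remains to show that $\beta_K$ has perfect values on $\mathcal A\times\mathcal B$ if and only if $\operatorname{WF}(K)$ misses $\Gamma*\Delta$.

One of $K$ and $a\boxtimes b$ is coherent, so the condition is sufficient by Lemma 5.3.1(i).

Conversely, let $\sigma=[\xi,\eta]\in\operatorname{WF}(K)\cap(\Gamma*\Delta)$. By Lemma 5.3.1(ii), $\operatorname{Hom}(c_\sigma,K)$ is unbounded for some $c_\sigma=j_*z$. On the two charts, let $g$ and $g'$ be lists of homogeneous generators for the ideals of the $\mathbb G_m$-orbit closures of $\xi$ and $\eta$.

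These operators act nilpotently on $z$. So $z$ lies in the thick subcategory generated by $z/(g,g')$. By (G2), it lies in the one generated by the objects $(x/g)\boxtimes(y/g')$ with $x,y$ coherent. Moreover $j_*(x/g)\in\mathcal E'_\Gamma(X)$ and $j_*(y/g')\in\mathcal E'_\Delta(Y)$. Their Serre duals lie in $\mathcal A$ and $\mathcal B$, and $\beta_K$ is unbounded on at least one such pair. ∎

## 7. Appendix: Recollections on factorizations

**7.0.1. Factorizations.** Let $A$ be a Noetherian algebra of finite global dimension, graded in even degrees, and let $W\in A^2$ be central. A *factorization* is a graded module with an endomorphism $d$ of degree one such that $d^2=W$. The category of factorizations is their homotopy category modulo the thick subcategory generated by totalizations of short exact sequences. We use the following facts [Pos, §§3.6, 3.11].

1. Every factorization is isomorphic to one with projective underlying module. This model can be taken finitely generated if the original is.
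2. Maps out of such a model are computed by the complex of module homomorphisms.
3. The finitely generated factorizations are compact generators.

The same statements hold for modules equivariant under a reductive group [Tod, §2.2].

**7.0.2. Koszul duality.** Keep the notation of 4.0.1. A coherent complex on $X_U$ is represented by an equivariant dg module $F$ over the Koszul algebra of $s$, finitely generated and projective over $\mathcal O(T)$. Let $\delta$ be the action on $B\otimes_{\mathcal O(T)}F$ of the canonical element of $E\otimes E^\vee$. Then $d_F+\delta$ squares to $W$.

This construction extends to an equivalence between $\operatorname{IndCoh}X_U$ and the category of equivariant factorizations of $W$ over $B$ [Isi; Hir; Tod, §2.3]. The formula shows that it commutes with external products. It also shows that $i_*$ corresponds to $-\otimes_B\mathcal O(T)$ on projective models.

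The critical locus of $W$ in $[\operatorname{Spec}B/G]$ is $\operatorname{Sing}X_U$, and multiplication by $B$ gives the cohomological operators that define singular support [Tod, §2.3]. These operators do not depend on the presentation and are compatible with étale restriction [AG]. This is the $\mathcal S$-module structure used in §1.2.

**Lemma 7.0.3** (Špenko–Van den Bergh). *Let a connected reductive group $G$ act on a smooth affine scheme $\operatorname{Spec}B$. Any finite set of irreducible representations occurs in a representation $V$ such that $(\operatorname{End}V\otimes B)^G$ has finite global dimension.*

*Proof.* Embed $\operatorname{Spec}B$ equivariantly in a representation $\operatorname{Spec}\operatorname{Sym}Q$. Let $\beta_i$ be the weights of $Q$, put $\Sigma=\{\sum a_i\beta_i:-1<a_i\le0\}$, and let $\rho$ be half the sum of the positive roots. Let $\Theta$ be a Weyl-invariant compact convex set of real weights. Let $V$ be the sum of the irreducible representations with highest weight in $-\rho+\Sigma+\Theta$.

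By [ŠV1, Theorem 1.5.1], $(\operatorname{End}V\otimes\operatorname{Sym}Q)^G$ has finite global dimension $d$. We take $\Theta$ to be a large ball.

It remains to pass to $B$. Global dimension can be checked after completing at the closed points of the invariant ring. Fix a closed orbit in $\operatorname{Spec}B$, with stabilizer $H$. By Luna's slice theorem, the two completed algebras are the completions at the origin of
$$(\operatorname{End}V\otimes\operatorname{Sym}Q_1)^H\quad\text{and}\quad(\operatorname{End}V\otimes\operatorname{Sym}(Q_1\oplus Q_2))^H,$$
for some representations $Q_1,Q_2$ of $H$. These graded algebras have the same global dimension as their completions [ŠV1, Proposition 3.4]. The first is the degree zero part of the second, for the grading by $Q_2$. So its global dimension is at most $d$. ∎
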